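\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\md}{\mathsf{mod}}

\begin{document}

\title{An isometry theorem for categories with Auslander--Reiten triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
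Broomhead and Pirashvili defined interleavings of representations of type $\tilde A$ using the Auslander--Reiten translate, and proved that the resulting distance is a bottleneck distance. We remove the restriction on the type. We extend both distances to every Hom-finite Krull--Schmidt triangulated category with a Serre functor over an algebraically closed field, and prove that they are always equal. This covers all acyclic quivers, tame or wild, and all algebras of finite global dimension. For every gentle algebra, the interleavings can be built from mesh maps, as in the original definition, and the bottleneck distance can be read from the geometric model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A persistence module can be compared with another one either through morphisms between them or through their indecomposable summands. An isometry theorem says that the two comparisons give the same number. Such theorems have usually rested on an explicit list of the indecomposable objects. In this paper we prove one that needs no such list.

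\subsection*{Classical and zig-zag persistence}
A classical persistence module $M$ has a shift $M(\delta)$ and a transition morphism $M\to M(\delta)$ for each $\delta\geq0$. Two modules are $\delta$-interleaved if there are morphisms from each to the $\delta$-shift of the other whose composites are transition morphisms. This defines the interleaving distance $d_I$ \cite{Chaz}. The bottleneck distance $d_B$ is defined by matching the intervals in the barcodes, where short intervals may be left out. The equality $d_I=d_B$ is proved in \cite{Les,BL}. For zig-zag modules the corresponding result is due to Bjerkevik \cite{Bjer}, who sharpened a bound of Botnan and Lesnick \cite{BotLes}. Derived versions appear in \cite{HIY,BG}.

\subsection*{Circle-valued persistence}
The level sets of a tame circle-valued function give representations of a quiver of type $\tilde A$ \cite{BD,BH}. For these, Broomhead and Pirashvili \cite{BP} replace the shift by the inverse Auslander--Reiten translate $\tau^{-1}$. Their transition morphisms are composites of \emph{mesh maps} $X\to E_1\to\tau^{-1}X$, where $E_1$ is a summand of the middle term of an Auslander--Reiten triangle. Their barcodes consist of curves on an annulus. They prove that $d_I=d_B$ for all representations of an acyclic quiver of type $\tilde A$. The proof treats the non-regular components and the tubes separately. It uses that these components are standard, and that each mesh has at most two middle terms.

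\subsection*{Beyond type $\tilde A$}
A general category has neither property, and it has no preferred mesh maps (Proposition~\ref{nogo}). We therefore allow \emph{any} composite of $2n$ irreducible morphisms from $X$ to $\tau^{-n}X$ to serve as an $n$-transition morphism. The barcode $\cB(M)$ is the multiset of indecomposable summands of $M$. The length of a summand is one more than its distance from the boundary of the Auslander--Reiten quiver, and closeness of summands is measured by paths in that quiver. In type $\tilde A$ we obtain exactly the two distances of \cite{BP}.

\begin{theorem*}[Theorem~\ref{isometry}]
Let $\cD$ be a Hom-finite Krull--Schmidt triangulated category with a Serre functor, over an algebraically closed field. Objects $M,N$ of $\cD$ are $\delta$-interleaved if and only if their barcodes are $\delta$-matched. In particular,
\[ d_I(M,N)=d_B(\cB(M),\cB(N)). \]
\end{theorem*}

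The theorem applies to $D^b(\md A)$ for every finite dimensional algebra $A$ of finite global dimension, and so to every acyclic quiver. It also applies to the derived categories of smooth projective varieties, and to the stable categories of self-injective algebras.

Allowing more transition morphisms strengthens the inequality $d_B\leq d_I$, which is the difficult one, but it weakens the reverse inequality. Our second result shows that nothing is lost for gentle algebras, which are the algebras described by the geometric models of \cite{OPS}.

\begin{theorem*}[Theorem~\ref{gentle}]
Let $A$ be any gentle algebra. The isometry theorem holds in $K^b(\proj A)$ with the transition morphisms restricted to composites of mesh maps. Two arcs are $\delta$-equivalent when one is obtained from the other by moving each endpoint through at most $\delta$ marked points.
\end{theorem*}

The main step is a rank inequality (Proposition~\ref{rank}). It says that a direct sum of $r$ composites of irreducible morphisms, whose ends are far enough from the boundary, cannot factor through an object with fewer than $r$ summands.

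\subsection*{Other related constructions}
The use of Hall's theorem together with a triangular matrix comes from \cite{Bjer}. In \cite[Section~6]{BP} it is combined with a functor sending irreducible morphisms to the scalar $1$, which is the prototype for our Lemma~\ref{weights}. Lemmas~\ref{chart} and~\ref{expand} adapt Riedtmann's well-behaved functors \cite{Rie}, in the form given by Chaio, Le Meur and Trepode \cite{CLT}, and are close to the radical layers theorem of \cite{IT}. We claim no novelty for these two lemmas. The behaviour of a single composite of irreducible morphisms, which is the case $r=1$ of the rank inequality, is the subject of Liu's theory of degrees \cite{Liu}.

Meehan and Meyer \cite{MM} study a distance on the Auslander--Reiten quiver in type $A$. Gao and Zhao \cite{GZ} prove an isometry theorem for the cyclically oriented continuous quiver of type $\tilde A$. As in \cite{BP}, our distances take integer values and are intrinsic to the category. For a grid poset, our $d_I$ is not the usual multiparameter interleaving distance, for which the isometry theorem fails \cite{Bjer}.

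\subsection*{Structure of the paper}
Section~\ref{Prelim} collects the Auslander--Reiten theory that we need. Sections~\ref{Inter} and~\ref{Bottle} define the two distances, and Section~\ref{Stab} proves that they agree. Section~\ref{Mesh} constructs interleavings from mesh maps. Section~\ref{Geom} treats gentle algebras and compares our definitions with those of \cite{BP}. Section~\ref{Ex} gives examples, two of which explain the choice of transition morphisms.

\section{Preliminaries from representation theory}\label{Prelim}

Throughout, $\kk$ is an algebraically closed field, and $\cD$ is an essentially small, $\kk$-linear, Hom-finite, Krull--Schmidt triangulated category with a Serre functor $\mathbb S$. We put $\tau=\mathbb S[-1]$. Passing to a skeleton, we regard $\tau$ as an automorphism. We write $\rad$ for the radical of $\cD$. For indecomposable $X,Y$ we put $\Irr(X,Y)=\rad(X,Y)/\rad^2(X,Y)$. The irreducible morphisms $X\to Y$ are the radical morphisms with non-zero class in this space.

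\subsection{Auslander--Reiten triangles}
The following facts are standard; see \cite[Section~I.4]{Hap} and \cite[Section~I.2]{RV}. Each indecomposable $X$ is the first term of an Auslander--Reiten triangle
\begin{equation}\label{AR}
X\xrightarrow{\ u\ }E\xrightarrow{\ v\ }\tau^{-1}X\xrightarrow{\ w\ }X[1],\qquad w\neq0,
\end{equation}
which is unique up to isomorphism. Here $u$ is a \emph{source map} (minimal left almost split) and $v$ is a \emph{sink map} (minimal right almost split). Every source map starting at $X$ occurs in such a triangle. A morphism from $X$ to a sum of indecomposables is a source map if and only if, for each indecomposable $Y$, its components with target $Y$ are radical and give a basis of $\Irr(X,Y)$. Sink maps are characterised dually.

We will use three consequences.
\begin{enumerate}
\item[(a)] Every morphism in $\rad^{m+1}(X,Y)$ has the form $hu$ with $h\in\rad^m(E,Y)$.
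\item[(b)] If $hu=0$, then $h$ factors through $v$.
\item[(c)] If $v'\colon E\to\tau^{-1}X$ is a sink map with $v'u=0$, then $u$ and $v'$ are the first two maps of an Auslander--Reiten triangle.
\end{enumerate}
For (c), note that $v'=hv$ by (b), and that $h$ must be invertible if $E\neq0$.

\subsection{The Auslander--Reiten quiver}
The Auslander--Reiten quiver $\Gamma$ has the indecomposable objects as vertices, and $\dim\Irr(X,Y)$ arrows from $X$ to $Y$. The \emph{degree} of a path is its number of arrows. A \emph{component} is a class of the equivalence relation generated by the arrows and by $\tau$.

For all $X,Y$ we fix a bijection $\alpha\mapsto\alpha^*$ from the arrows $X\to Y$ to the arrows $Y\to\tau^{-1}X$. It follows that a path of degree $p$ from $X$ to $Y$ has a \emph{reverse}, of degree $p$, from $Y$ to $\tau^{-p}X$.

\begin{definition}
The \emph{valency} $e(X)$ is the number of indecomposable summands of $E$ in \eqref{AR}. We call $X$ a \emph{boundary vertex} if $e(X)\leq1$, and \emph{isolated} if $e(X)=0$. The \emph{length} of $X$ is
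\[ \ell(X)=1+\inf\{p\mid\text{there is a path of degree $p$ from $X$ to a boundary vertex}\}, \]
where $\inf\varnothing=\infty$.
\end{definition}

In a tube this is the usual quasi-length. Clearly $\ell(\tau X)=\ell(X)$. Using reverse paths, we see that if there is a path of degree $p$ from $X$ to $Y$, then
\begin{equation}\label{lip}
\ell(X)\leq\ell(Y)+p\qquad\text{and}\qquad\ell(Y)\leq\ell(X)+p.
\end{equation}

\subsection{Mesh relations}
Let $\kk\Gamma$ be the path category, graded by degree. Let $\fm$ be the homogeneous ideal generated by the elements $\rho_X=\sum_\alpha\alpha^*\alpha$, where $\alpha$ runs over the arrows starting at $X$. We do not assume that components are standard. Instead, we let the morphism representing an arrow depend on an integer $c$.

\begin{lemma}\label{chart}
There are irreducible morphisms $F_c(\alpha)\colon X\to Y$, for all arrows $\alpha\colon X\to Y$ and all $c\geq0$, with the following property. For every $X$ and $c$, the morphisms $F_c(\alpha)$ and $F_{c+1}(\alpha^*)$, with $\alpha$ starting at $X$, are the components of $u$ and $v$ in an Auslander--Reiten triangle \eqref{AR}.
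\end{lemma}

\begin{proof}
Choose the $F_0(\alpha)$ to give bases of the spaces $\Irr(X,Y)$. Suppose the $F_c(\alpha)$ give such bases. Those starting at $X$ form a source map. Complete it to a triangle \eqref{AR}, and let the $F_{c+1}(\alpha^*)$ be the components of $v$. Every arrow is $\alpha^*$ for exactly one $\alpha$, so this defines $F_{c+1}$. Since each $v$ is a sink map, we again obtain bases.
\end{proof}

We fix such a choice and extend it linearly to $\kk\Gamma$ by
\[ F_c(\alpha_p\cdots\alpha_1)=F_{c+p-1}(\alpha_p)\circ\dots\circ F_c(\alpha_1). \]
Trivial paths are sent to identities. Thus $F_c(\eta\xi)=F_{c+p}(\eta)F_c(\xi)$ when $\xi$ has degree $p$.

\begin{lemma}\label{expand}
Let $X,Y$ be indecomposable, and let $c\geq0$ and $m\geq1$.
\begin{enumerate}
\item Every $h\colon X\to Y$ is congruent modulo $\rad^m$ to $F_c(\xi)$, for some combination $\xi$ of paths of degree less than $m$.
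\item If $\xi\in\kk\Gamma(X,Y)$ and $F_c(\xi)\in\rad^m$, then the homogeneous parts of $\xi$ of degree less than $m$ lie in $\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$, for all $X,Y,c$ at once. Both statements hold for $m=1$, since the endomorphism rings of indecomposables have residue field $\kk$.

For (1), subtract a multiple of the identity if $X=Y$, so that $h$ is radical. Then $h=\sum_\alpha h_\alpha F_c(\alpha)$, and we apply the induction hypothesis to the $h_\alpha$, with $c+1$ in place of $c$.

For (2), suppose that $F_c(\xi)\in\rad^{m+1}$. Then $\xi=\sum_\alpha\xi_\alpha\alpha$, and by (a) we have $F_c(\xi)=\sum_\alpha h_\alpha F_c(\alpha)$ with $h_\alpha\in\rad^m$. By (b), there is $h\colon\tau^{-1}X\to Y$ such that
\[ F_{c+1}(\xi_\alpha)-h_\alpha=hF_{c+1}(\alpha^*)\qquad\text{for all }\alpha. \]
By (1), we can write $h\equiv F_{c+2}(\eta)$ modulo $\rad^m$. Then $F_{c+1}(\xi_\alpha-\eta\alpha^*)\in\rad^m$, so the parts of $\xi_\alpha-\eta\alpha^*$ of degree less than $m$ lie in $\fm$. The claim follows because
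\[ \xi=\eta\rho_X+\sum_\alpha(\xi_\alpha-\eta\alpha^*)\alpha.\qedhere \]
\end{proof}

In particular, if some morphism $X\to Y$ lies outside $\rad^m$, then there is a path of degree less than $m$ from $X$ to $Y$.

\section{Interleaving distance}\label{Inter}

We first recall the morphisms used in \cite[Sections~2 and~3]{BP}. A \emph{mesh map} for $X$ is a composite $v_1u_1\colon X\to\tau^{-1}X$, where $u_1,v_1$ are the components of $u,v$ at an indecomposable summand of $E$ in a triangle \eqref{AR}. If $X$ is isolated, its mesh map is defined to be zero. Thus the mesh maps of all boundary vertices vanish. A mesh map depends on choices, and even in \cite{BP} it is only specified up to a scalar. Our definition allows all choices.

\begin{definition}
Let $X$ be indecomposable and let $n\geq1$. An \emph{$n$-transition morphism} of $X$ is a composite
\[ X=Z_0\to Z_1\to\dots\to Z_{2n}=\tau^{-n}X \]
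of $2n$ irreducible morphisms between indecomposables. If $X$ is isolated, we take the zero morphism instead. A $0$-transition morphism is an automorphism.

For an arbitrary object $M$, an $n$-transition morphism $M\to\tau^{-n}M$ is a direct sum of $n$-transition morphisms, with respect to some decomposition of $M$ into indecomposables.
\end{definition}

\begin{definition}
Let $\delta\in\IZ_{\geq0}$. Objects $M,N$ are \emph{$\delta$-interleaved} if there are morphisms $f\colon M\to\tau^{-\delta}N$ and $g\colon N\to\tau^{-\delta}M$ such that $\tau^{-\delta}g\circ f$ and $\tau^{-\delta}f\circ g$ are $2\delta$-transition morphisms. They are \emph{$\delta$-interleaved by mesh maps} if, moreover, each diagonal entry of these transition morphisms is a composite of $2\delta$ mesh maps. The \emph{interleaving distance} is
\[ d_I(M,N)=\inf\{\delta\in\IZ_{\geq0}\mid M,N\text{ are $\delta$-interleaved}\}. \]
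\end{definition}

The triangle inequality for $d_I$ is not evident from this definition. It will follow from Theorem~\ref{isometry}.

\begin{lemma}\label{short}
If $\ell(X)\leq n$, then zero is an $n$-transition morphism of $X$.
\end{lemma}

\begin{proof}
We may assume that $X$ is not isolated. Follow a path of degree $\ell(X)-1$ from $X$ to a boundary vertex $Z$. Then apply the two irreducible morphisms of an Auslander--Reiten triangle starting at $Z$, whose composite is zero. The translate of the reverse path leads from $\tau^{-1}Z$ to $\tau^{-\ell(X)}X$. Finish with $n-\ell(X)$ mesh maps.
\end{proof}

\section{Bottleneck distance}\label{Bottle}

The \emph{barcode} $\cB(M)$ is the multiset of indecomposable summands of $M$. We compare barcodes using only the quiver $\Gamma$ and its translation.

\begin{definition}
Vertices $X,Y$ are \emph{$\delta$-equivalent} if there are paths from $X$ to $\tau^{-\delta}Y$ and from $Y$ to $\tau^{-\delta}X$ whose degrees add up to $4\delta$.

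A \emph{$\delta$-matching} between two barcodes is a partial bijection that pairs only $\delta$-equivalent vertices, and that covers every element of length greater than $2\delta$ in either barcode. The \emph{bottleneck distance} $d_B$ between two barcodes is the infimum of the $\delta\in\IZ_{\geq0}$ for which they are $\delta$-matched.
\end{definition}

\begin{lemma}\label{oneleg}
Suppose that $X$ is not isolated, or that $\delta=0$. Then $X,Y$ are $\delta$-equivalent if and only if there is a path of degree at most $2\delta$ from $X$ to $\tau^{-\delta}Y$ or from $Y$ to $\tau^{-\delta}X$.
\end{lemma}

\begin{proof}
The forward implication and the case $\delta=0$ are clear. For the converse, neither vertex is isolated. By symmetry, we may suppose that there is a path of degree $p\leq2\delta$ from $X$ to $\tau^{-\delta}Y$. Its reverse ends at $\tau^{-p}X$, and crossing $2\delta-p$ further meshes takes us to $\tau^{-2\delta}X$. Applying $\tau^\delta$ gives a path of degree $4\delta-p$ from $Y$ to $\tau^{-\delta}X$.
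\end{proof}

\begin{lemma}\label{metric}
The bottleneck distance is a (possibly infinite) metric on barcodes.
\end{lemma}

\begin{proof}
The definition is symmetric, and two barcodes are $0$-matched exactly when they are equal. Now compose a $\delta$-matching with an $\epsilon$-matching. Concatenating paths shows that the resulting pairs are $(\delta+\epsilon)$-equivalent. Suppose that $X$ lies in the first barcode and $\ell(X)>2\delta+2\epsilon$. Then $X$ is matched to some $Y$. One of the two paths relating them has degree at most $2\delta$, so $\ell(Y)>2\epsilon$ by \eqref{lip}. Hence $Y$ is matched in turn. The same argument applies to the last barcode, so the composite is a $(\delta+\epsilon)$-matching.
\end{proof}

\section{Stability for arbitrary components}\label{Stab}

We want to turn a factorisation in $\cD$ into a factorisation of matrices over $\kk$. To do so, we attach scalars to the arrows that satisfy the mesh relations away from the boundary. Like the morphisms $F_c(\alpha)$, these scalars depend on $c$.

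\subsection{A rank inequality}

\begin{lemma}\label{weights}
For $0\leq c\leq C$, let $U_c$ be a finite set of non-zero linear combinations of parallel arrows. There are $\kk$-valued functions $\lambda_0,\dots,\lambda_C$ on the arrows, extended linearly, such that:
\begin{enumerate}
\item $\lambda_c(\theta)\neq0$ for all $\theta\in U_c$;
\item $\sum_\alpha\lambda_{c+1}(\alpha^*)\lambda_c(\alpha)=0$ whenever $c<C$ and $\alpha$ runs over the arrows starting at a vertex of valency at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $C$. The case $C=0$ holds because $\kk$ is infinite. Let $C>0$. Write $V_X$ for the span of the arrows starting at $X$, with the bilinear form for which these arrows are orthonormal.

Each element of $U_C$ has the form $\theta^*$, where $\theta$ is a combination of parallel arrows in some $V_X$. If $e(X)\geq2$, choose a non-zero combination $\theta'\in V_X$ of parallel arrows with $\langle\theta,\theta'\rangle=0$. This is possible: either some arrow starting at $X$ is not parallel to those in $\theta$, or all the arrows starting at $X$ are parallel and $\dim V_X\geq2$. Add all these $\theta'$ to $U_{C-1}$, and obtain $\lambda_0,\dots,\lambda_{C-1}$ by induction.

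For $e(X)\geq2$, put $w_X=\sum_\alpha\lambda_{C-1}(\alpha)\alpha\in V_X$. We have $\langle w_X,\theta'\rangle=\lambda_{C-1}(\theta')\neq0$, so $\theta\notin\kk w_X$. Hence there is a linear form on $V_X$ that vanishes on $w_X$ and on none of the finitely many $\theta\in V_X$. Let $\lambda_C(\alpha^*)$ be its value on $\alpha$. If $\alpha$ starts at a boundary vertex, put $\lambda_C(\alpha^*)=1$.
\end{proof}

We extend these functions to paths by $\lambda_c(\alpha_p\cdots\alpha_1)=\lambda_{c+p-1}(\alpha_p)\cdots\lambda_c(\alpha_1)$, whenever the right-hand side is defined. Trivial paths have value $1$.

\begin{proposition}\label{rank}
Let $n\geq0$. For $1\leq i\leq r$, let $X_i,X_i'$ be indecomposables of length greater than $n$, and let $\varphi_i\colon X_i\to X_i'$ be a composite of $2n$ irreducible morphisms between indecomposables (an isomorphism if $n=0$). Suppose that there are morphisms
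\[ \bigoplus_iX_i\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }\bigoplus_iX_i'\qquad\text{with}\qquad gf\equiv\bigoplus_i\varphi_i\pmod{\rad^{2n+1}}. \]
Then $Y$ has at least $r$ indecomposable summands.
\end{proposition}

\begin{proof}
Decompose $Y$ into $s$ indecomposables, so that $f$ and $g$ become matrices. Fix $L\geq0$ and put $C=L+2n$.

Let $0\leq c\leq L$. The $j$th irreducible factor of $\varphi_i$ is congruent modulo $\rad^2$ to $F_{c+j-1}(\theta^c_{i,j})$, for a non-zero combination $\theta^c_{i,j}$ of parallel arrows. Let $\Theta^c$ be the diagonal matrix with entries $\theta^c_{i,2n}\cdots\theta^c_{i,1}$. If $n=0$, its entries are instead the residues of the $\varphi_i$. Then $\bigoplus_i\varphi_i\equiv F_c(\Theta^c)$ modulo $\rad^{2n+1}$. Apply Lemma~\ref{weights} with every $\theta^c_{i,j}$ placed in $U_{c+j-1}$. This makes $\lambda_c(\Theta^c)$ invertible for $0\leq c\leq L$.

By Lemma~\ref{expand}(1), for $0\leq c\leq C$ there are matrices $\xi^c_p$ and $\eta^c_p$ over $\kk\Gamma$, homogeneous of degree $p$, such that
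\[ f\equiv\sum_{p=0}^{2n}F_c(\xi^c_p),\qquad g\equiv\sum_{p=0}^{2n}F_c(\eta^c_p)\pmod{\rad^{2n+1}}. \]
We set $\xi^c_p=\eta^c_p=0$ for all other $p$. For $c\leq L$ it follows that
\[ gf\equiv\sum_{p,q}F_{c+p}(\eta^{c+p}_q)F_c(\xi^c_p)=F_c\Big(\sum_{p,q}\eta^{c+p}_q\xi^c_p\Big)\pmod{\rad^{2n+1}}. \]
Lemma~\ref{expand}(2) now gives the following congruences modulo $\fm$:
\begin{equation}\label{cong}
\sum_{p+q=d}\eta^{c+p}_q\xi^c_p\equiv\begin{cases}0&\text{if }d<2n,\\ \Theta^c&\text{if }d=2n.\end{cases}
\end{equation}

We claim that $\lambda_c$ respects these congruences. An element of $\fm(X_i,X'_{i'})$ of degree $d\leq2n$ is a combination of products $\pi'\rho_Z\pi$, where the degrees of the paths $\pi$ and $\pi'$ add up to at most $2n-2$. If $Z$ were a boundary vertex, then \eqref{lip} would force both $\pi$ and $\pi'$ to have degree at least $n$. So $e(Z)\geq2$, and $\lambda_c(\pi'\rho_Z\pi)=0$ by Lemma~\ref{weights}(2). This proves the claim.

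Define block matrices $P$ and $R$ over $\kk$ by
\[ P_{c',c}=\lambda_c(\xi^c_{c'-c}),\qquad R_{c'',c'}=\lambda_{c'}(\eta^{c'}_{c''-c'}), \]
where $0\leq c\leq L$, $0\leq c'\leq C$ and $2n\leq c''\leq C$. By \eqref{cong}, the block $(RP)_{c'',c}$ is zero if $c''<c+2n$, and equals $\lambda_c(\Theta^c)$ if $c''=c+2n$. So $RP$ is block triangular with invertible diagonal blocks, and has rank $r(L+1)$. Since $P$ has $s(L+2n+1)$ rows, we obtain
\[ r(L+1)\leq s(L+2n+1). \]
This holds for every $L$, and therefore $r\leq s$.
\end{proof}

\begin{corollary}\label{acyclic}
In a component without boundary vertices, no vertex is $\tau$-periodic.
\end{corollary}

\begin{proof}
A periodic vertex would lie on an oriented cycle. A composite of irreducible morphisms along that cycle is a radical endomorphism, so some even power of it is zero. All lengths in the component are infinite, so this contradicts Proposition~\ref{rank} with $r=1$ and $Y=0$.
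\end{proof}

\subsection{From factorisations to matchings}

\begin{proposition}\label{hall}
Suppose that some $2\delta$-transition morphism of $M$ factors through $\tau^{-\delta}N$ modulo $\rad^{4\delta+1}$. Then the elements of $\cB(M)$ of length greater than $2\delta$ can be matched injectively to $\delta$-equivalent elements of $\cB(N)$.
\end{proposition}

\begin{proof}
Write the transition morphism as $\bigoplus_i\varphi_i$ with respect to a decomposition $M=\bigoplus_iM_i$, and decompose $N=\bigoplus_jN_j$. Let $f=(f_{ji})$ and $g=(g_{ij})$ give the factorisation, so that
\[ f_{ji}\colon M_i\to\tau^{-\delta}N_j,\qquad g_{ij}\colon\tau^{-\delta}N_j\to\tau^{-2\delta}M_i. \]
Let $I$ be any set of indices with $\ell(M_i)>2\delta$. Let $J$ be the set of $j$ such that $N_j$ is $\delta$-equivalent to $M_i$ for some $i\in I$. By Hall's marriage theorem, it is enough to show that $|I|\leq|J|$.

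Let $i,i'\in I$ and $j\notin J$. If $\delta>0$, then $M_i$ and $M_{i'}$ are not isolated. By Lemma~\ref{oneleg}, there is no path of degree at most $2\delta$ from $M_i$ to $\tau^{-\delta}N_j$, and none from $\tau^{-\delta}N_j$ to $\tau^{-2\delta}M_{i'}$. By Lemma~\ref{expand}(1), both $f_{ji}$ and $g_{i'j}$ lie in $\rad^{2\delta+1}$. Hence $g_{i'j}f_{ji}\in\rad^{4\delta+2}$.

It follows that $\bigoplus_{i\in I}\varphi_i$ factors through $\bigoplus_{j\in J}\tau^{-\delta}N_j$ modulo $\rad^{4\delta+1}$. Proposition~\ref{rank}, with $n=2\delta$, gives $|I|\leq|J|$.
\end{proof}

\begin{proposition}\label{converse}
If $\cB(M)$ and $\cB(N)$ are $\delta$-matched, then $M$ and $N$ are $\delta$-interleaved.
\end{proposition}

\begin{proof}
For each matched pair $X,Y$, compose irreducible morphisms along the two paths in the definition of $\delta$-equivalence. This gives morphisms $X\to\tau^{-\delta}Y$ and $Y\to\tau^{-\delta}X$. Each of their two composites has $4\delta$ irreducible factors, so it is a $2\delta$-transition morphism. Let $f$ and $g$ be the direct sums of these morphisms, extended by zero on the unmatched summands. Those summands have length at most $2\delta$, so zero is a $2\delta$-transition morphism for each of them by Lemma~\ref{short}.
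\end{proof}

\begin{theorem}[Isometry Theorem]\label{isometry}
For objects $M,N$ of $\cD$ and $\delta\in\IZ_{\geq0}$, the following are equivalent.
\begin{enumerate}
\item $M$ and $N$ are $\delta$-interleaved.
\item Modulo $\rad^{4\delta+1}$, some $2\delta$-transition morphism of $M$ factors through $\tau^{-\delta}N$, and some $2\delta$-transition morphism of $N$ factors through $\tau^{-\delta}M$.
\item $\cB(M)$ and $\cB(N)$ are $\delta$-matched.
\end{enumerate}
In particular $d_I(M,N)=d_B(\cB(M),\cB(N))$, and $d_I$ is a (possibly infinite) metric on isomorphism classes.
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Proposition~\ref{converse}. Assume (2), and consider the bipartite graph on $\cB(M)\sqcup\cB(N)$ given by $\delta$-equivalence. By Proposition~\ref{hall}, one matching covers the elements of $\cB(M)$ of length greater than $2\delta$, and another covers those of $\cB(N)$. The Mendelsohn--Dulmage theorem \cite{MD} states that, if a subset of each side of a finite bipartite graph is covered by some matching, then a single matching covers both subsets. This gives (3). The last assertion follows from Lemma~\ref{metric}.
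\end{proof}

\section{Interleavings by mesh maps}\label{Mesh}

We call a component \emph{narrow} if all its vertices have valency at most two. In this section we strengthen Proposition~\ref{converse} for infinite narrow components. These need not be standard, so we have to construct irreducible morphisms that satisfy the mesh relations exactly and are compatible with $\tau$.

\subsection{Coordinates on a narrow component}
Let $X$ be a non-isolated vertex of a narrow component. A \emph{line} through $X$ is a sequence $(X_n)_{n\in\IZ}$ with $X_0=X$ and the following properties. The object $X_n$ is indecomposable for $n$ in an interval $T$, and is zero otherwise. For $n\in T$, the Auslander--Reiten triangle starting at $X_n$ has middle term
\[ X_{n+1}\oplus\tau^{-1}X_{n-1}. \]
Once $X_1$ is chosen, this condition defines the other terms recursively. So a line exists, and the only other possible line through $X$ is its \emph{reverse} $(\tau^{-n}X_{-n})_n$. We put $X_{i,j}=\tau^{-j}X_{i-j}$ for $i-j\in T$. These are the usual coordinates on a component of tree class $A$ \cite{Rie}.

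\begin{lemma}\label{coords}
We have $\ell(X)=\inf\{|n|\mid n\notin T\}$. A vertex $Y$ is $\delta$-equivalent to $X$ if and only if $Y\cong X_{i,j}$ for some $i,j$ with $i-j\in T$ and $|i|,|j|\leq\delta$.
\end{lemma}

\begin{proof}
The successors of $X_{i,j}$ are $X_{i+1,j}$ and $X_{i,j+1}$, where these are defined, and the predecessors are described similarly. So paths in the component lift to monotone lattice paths in the strip $i-j\in T$. This gives the formula for $\ell(X)$. Together with Lemma~\ref{oneleg}, it also gives the forward implication.

Conversely, $T$ has at least two elements, so any two comparable points of the strip are joined by a monotone path in the strip. Join $(0,0)$ to $(i+\delta,j+\delta)$, and $(i,j)$ to $(\delta,\delta)$. The two degrees add up to $4\delta$.
\end{proof}

\begin{lemma}\label{orient}
Suppose that the component is infinite. After reversing the line if necessary, we have $X_m\not\cong\tau^{1-p}X_{m-p}$ whenever $p\geq3$ and $m,m-p\in T$.
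\end{lemma}

\begin{proof}
Suppose that there is such an isomorphism. Then $(X_{m+n})_n$ and $(\tau^{1-p}X_{m-p+n})_n$ are lines through the same vertex.

If one is the reverse of the other, then $X_{m+n}\cong\tau^{1-p-n}X_{m-p-n}$ for all $n$. Taking $n=-p$ gives $X_{m-p}\cong\tau X_m$, and so $X_m\cong\tau^{2-p}X_m$. As $\Gamma$ is locally finite, every vertex of the component is then periodic. Also, $T$ is invariant under a reflection, so it is finite or equal to $\IZ$. In the first case the component is finite. The second case contradicts Corollary~\ref{acyclic}.

The two lines therefore agree. This means that $T=\IZ$ and $X_{n+p}\cong\tau^{1-p}X_n$ for all $n$. Suppose that the reverse line also fails the condition, for some $q\geq3$. The same argument, applied to it, gives $X_{n+q}\cong\tau^{-1}X_n$ for all $n$. Hence $\tau^{(1-p)q}X_0\cong X_{pq}\cong\tau^{-p}X_0$. Since $(p-1)q>p$, this contradicts Corollary~\ref{acyclic}.
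\end{proof}

\subsection{Commuting irreducible morphisms}
For the rest of this section we omit powers of $\tau$ applied to morphisms, since they are determined by the domains.

\begin{proposition}\label{commute}
Let $(X_n)$ be a line in an infinite narrow component, oriented as in Lemma~\ref{orient}, and let $[n_0,n_1]\subseteq T$ be a finite interval. There are morphisms $a_n\colon X_n\to X_{n+1}$ and $b_n\colon X_{n+1}\to\tau^{-1}X_n$, for $n_0-1\leq n\leq n_1$, such that
\begin{equation}\label{star}
X_n\xrightarrow{\ \binom{a_n}{b_{n-1}}\ }X_{n+1}\oplus\tau^{-1}X_{n-1}\xrightarrow{\ (b_n,\,-a_{n-1})\ }\tau^{-1}X_n
\end{equation}
is part of an Auslander--Reiten triangle for all $n\in[n_0,n_1]$. In particular, $b_na_n=a_{n-1}b_{n-1}$ for these $n$.
\end{proposition}

\begin{proof}
Start with an Auslander--Reiten triangle at $X_{n_0}$. Suppose that \eqref{star} has been arranged for $n_0\leq n<m$, where $n_0<m\leq n_1$. Extend $b_{m-1}$ to a source map $\binom{a_m}{b_{m-1}}$, and let $(b',-a')$ be the second map of a corresponding triangle. We show at the end of the proof that the choices can be made so that
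\begin{equation}\label{choice}
a'\equiv a_{m-1}\pmod{\rad^2}.
\end{equation}

Put $h=a_{m-1}b_{m-1}$. We claim that, for $2\leq p\leq m-n_0+1$, there are a radical endomorphism $r_p$ of $\tau^{-1}X_m$ and a radical morphism $h_p\colon\tau^{-p}X_{m-p}\to\tau^{-1}X_m$ with
\begin{equation}\label{error}
(1-r_p)h=b'a_m+h_p\,b_{m-p}\cdots b_{m-1}.
\end{equation}
By \eqref{choice} and (a), we can write $a_{m-1}-a'=r_2a_{m-1}+h_2b_{m-2}$ with $r_2,h_2$ radical. Since $a'b_{m-1}=b'a_m$, this gives the case $p=2$.

Suppose that \eqref{error} holds and $m-p\geq n_0$. Factoring $h_p$ through the source map gives $h_p=ya_{m-p}+h_{p+1}b_{m-p-1}$ for some $y$ and $h_{p+1}$. The morphism $h_{p+1}$ is radical by Lemma~\ref{orient}. The relations already established give
\[ a_{m-p}\,b_{m-p}\cdots b_{m-1}=b_{m-p+1}\cdots b_{m-1}\,h. \]
So \eqref{error} holds for $p+1$, with $r_{p+1}=r_p+y\,b_{m-p+1}\cdots b_{m-1}$. This proves the claim.

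Now take $p=m-n_0+1$, and put $b_m=(1-r_p)^{-1}b'$ and $z=(1-r_p)^{-1}h_p$. Then
\[ a_{m-1}b_{m-1}=b_ma_m+z\,b_{n_0-1}\cdots b_{m-1}. \]
To remove the last term, define
\[ \epsilon_n=(b_{n+1}\cdots b_{m-1})\,z\,(b_{n_0-1}\cdots b_{n-1})\colon X_n\to X_{n+1}\qquad(n_0-1\leq n\leq m-1), \]
where empty products are identities. Each $\epsilon_n$ lies in $\rad^2$, since it contains $z$ and $m-n_0\geq1$ other radical factors. We have $b_n\epsilon_n=\epsilon_{n-1}b_{n-1}$ for $n_0\leq n<m$, and $\epsilon_{m-1}b_{m-1}=z\,b_{n_0-1}\cdots b_{m-1}$.

Replace $a_n$ by $a_n-\epsilon_n$ for all $n<m$. The composite in \eqref{star} is then zero for $n_0\leq n\leq m$. Nothing has changed modulo $\rad^2$, so its two maps are a source map and a sink map. By (c), this completes the induction step.

It remains to arrange \eqref{choice}. If the component has no double arrow, it is enough to rescale $(b',-a')$. If it has one, then all its arrows are double, since it is narrow, and we identify $X_{n+1}$ with $\tau^{-1}X_{n-1}$. A triangle at $X_n$ with maps $\binom ab$ and $(b',-a')$ then defines an isomorphism of two-dimensional spaces
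\[ \sigma_n\colon\Irr(X_n,X_{n+1})\to\Irr(X_{n+1},\tau^{-1}X_n),\qquad a\mapsto a',\quad b\mapsto b'. \]
Up to a scalar, the tensor $b'\otimes a-a'\otimes b$ does not depend on the triangle, and so neither does $\sigma_n$.

Let $A_n$ and $B_n$ be the subspaces spanned by the classes of $a_n$ and $b_n$. We can achieve \eqref{choice} provided that $\sigma_m^{-1}(\tau^{-1}A_{m-1})\neq B_{m-1}$. The construction then gives
\[ A_m=\sigma_m^{-1}(\tau^{-1}A_{m-1}),\qquad B_m=\sigma_m(B_{m-1}). \]
Fix $A_{n_0}$. This determines all the later $A_m$, while each $B_{m-1}$ is the image of $B_{n_0-1}$ under a fixed isomorphism. So only finitely many choices of $B_{n_0-1}$ are excluded, and we avoid them when choosing the first triangle.
\end{proof}

\begin{theorem}\label{meshthm}
Suppose that all summands of $M$ and $N$ lie in infinite narrow components. Then the conditions of Theorem~\ref{isometry} hold if and only if $M$ and $N$ are $\delta$-interleaved by mesh maps.
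\end{theorem}

\begin{proof}
We must construct an interleaving by mesh maps from a $\delta$-matching. We may assume that $\delta>0$. Isolated summands are then unmatched, and their mesh maps are zero.

Let $X$ be any other summand. Apply Proposition~\ref{commute} to a suitably oriented line through $X$, on the interval $T\cap[-4\delta,4\delta]$. Let all morphisms to or from zero objects be zero. Then $b_na_n=a_{n-1}b_{n-1}$ for all $|n|\leq4\delta$, and for $n\in T$ this is a mesh map for $X_n$.

Consider a word with at most $2\delta$ letters $a$ and at most $2\delta$ letters $b$, starting at $X_n$ with $|n|\leq2\delta$. By the relations, its value depends only on the number of letters of each kind. If there are $2\delta$ of each, its value is $(ba)^{2\delta}$, which is a composite of $2\delta$ mesh maps.

If $X$ is unmatched, then $X_n=0$ for some $|n|\leq2\delta$ by Lemma~\ref{coords}. One of the words $b^{2\delta}a^{2\delta}$ and $a^{2\delta}b^{2\delta}$ passes through $X_n$. So $(ba)^{2\delta}$ is zero on $X$.

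If $X$ is matched to $Y$, then $Y\cong X_{i,j}$ with $|i|,|j|\leq\delta$. We take
\[ a^{\delta+i}b^{\delta+j}\colon X\to\tau^{-\delta}Y,\qquad a^{\delta-i}b^{\delta-j}\colon Y\to\tau^{-\delta}X. \]
Both composites equal $(ba)^{2\delta}$. Taking direct sums over the matched pairs, and zero on the other summands, gives the result.
\end{proof}

\section{Geometric models and comparison with prior results}\label{Geom}

\subsection{Gentle algebras}
Let $A$ be a finite dimensional gentle algebra, of any global dimension. We use the following results.
\begin{itemize}
\item The algebra $A$ is Gorenstein \cite{GR}. Hence $K^b(\proj A)$ has Auslander--Reiten triangles \cite{Hap2}, and a Serre functor \cite{RV}.
\item Each of these triangles has at most two middle terms \cite{Bob}.
\item The indecomposable objects correspond to graded arcs on a marked surface, and to triples $(\gamma,\lambda,l)$, where $\gamma$ is a primitive graded closed curve, $\lambda\in\kk^*$ and $l\geq1$ \cite{OPS}.
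\item Let $s$ and $t$ move the two endpoints of an arc to the next marked point on the boundary. The triangle starting at an arc $\gamma$ has middle term $s\gamma\oplus t\gamma$, where trivial arcs are zero, and $\tau^{-1}$ moves both endpoints \cite[Section~5]{OPS}. For fixed $\gamma$ and $\lambda$, the objects $(\gamma,\lambda,l)$ form a homogeneous tube.
\end{itemize}
Following \cite{BP}, we let $s$ and $t$ act on a triple $(\gamma,\lambda,l)$ by raising and lowering $l$ respectively. A triple with $l=0$ is trivial.

\begin{theorem}\label{gentle}
Let $A$ be gentle and let $M,N\in K^b(\proj A)$. Then $M$ and $N$ are $\delta$-interleaved by mesh maps if and only if $\cB(M)$ and $\cB(N)$ are $\delta$-matched.

The length of an indecomposable $X$ is the least $n$ for which $s^nX$ or $t^nX$ is trivial, and is infinite if there is no such $n$. If $X$ is not isolated, then the objects $\delta$-equivalent to $X$ are those of the form $s^it^jX$ with $|i|,|j|\leq\delta$ that can be reached without passing through a trivial object.
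\end{theorem}

\begin{proof}
The objects $s^nX$, taken in each direction up to the first trivial one, form a line through $X$, and $X_{i,j}=s^it^jX$. So the second paragraph follows from Lemma~\ref{coords}.

All components are narrow. By Theorem~\ref{meshthm}, it remains to show that they are infinite. Suppose that a component $\mathcal C$ is finite. By Hom-finiteness, there is an $m$ such that all composites of $m$ irreducible morphisms in $\mathcal C$ vanish. Repeated use of (a) gives $\rad^m(X,-)=0$ for all $X\in\mathcal C$. By Lemma~\ref{expand}(1), any indecomposable that receives a non-zero morphism from $\mathcal C$ lies in $\mathcal C$. Applying this to $w$ in \eqref{AR} shows that $\mathcal C$ is closed under $[1]$. This is impossible, because the shifts of a non-zero bounded complex are pairwise non-isomorphic.
\end{proof}

\subsection{Type $\tilde A$}
Let $A$ be the path algebra of an acyclic quiver of type $\tilde A$. By Theorem~\ref{gentle}, our lengths are those of \cite[Section~5]{BP}. There, $X$ and $Y$ are called $\delta$-equivalent if
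\[ t^{m_1}s^{m_2}X=t^{n_1}s^{n_2}Y \]
is non-trivial for some exponents between $0$ and $\delta$. This gives $Y=X_{i,j}$ with $i=m_2-n_2$ and $j=m_1-n_1$. Conversely, if $Y=X_{i,j}$, then $X_{\max(i,0),\max(j,0)}$ is such a common non-trivial object. So the two notions of $\delta$-matching agree.

An interleaving in the sense of \cite{BP} is an interleaving by mesh maps, and a $\delta$-matching yields such an interleaving by \cite[Sections~6 and~7]{BP}. Hence the two interleaving distances agree as well, and the isometry theorem of \cite{BP} is the restriction of Theorem~\ref{isometry} to modules of type $\tilde A$. Our theorem also allows summands in different homological degrees to be matched. For example, the indecomposable injective and projective modules at a vertex $v$ satisfy $\tau^{-1}I_v=P_v[1]$, so $d_I(I_v,P_v[1])=1$.

\section{Examples}\label{Ex}

\subsection{Wild quivers}
Let $Q$ be a connected acyclic quiver, and let $\cD=D^b(\md\kk Q)$. The component containing the projectives is $\IZ Q^{\mathrm{op}}$. The length of $\tau^nP_v$ is one more than the distance in $Q$ from $v$ to a vertex meeting at most one edge. If there is such a vertex, then the objects with summands in this component form a bounded metric space. Otherwise all lengths in the component are infinite. If $Q$ is wild, then the regular components have the form $\IZ A_\infty$ \cite{Rin}, and Theorem~\ref{meshthm} applies to them.

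For instance, let $Q$ have two vertices and $m\geq2$ parallel arrows. The component containing the projectives has vertices $P_n$ for $n\in\IZ$, with $m$ arrows $P_n\to P_{n+1}$, and $\tau^{-1}P_n=P_{n+2}$. The vertices $P_n$ and $P_{n'}$ are $\delta$-equivalent exactly when $|n-n'|\leq2\delta$. Therefore, if $n_1\leq\dots\leq n_r$ and $n_1'\leq\dots\leq n_r'$, then
\[ d_I\Big(\bigoplus_iP_{n_i},\bigoplus_iP_{n_i'}\Big)=\max_i\Big\lceil\frac{|n_i-n_i'|}{2}\Big\rceil. \]
Sums with different numbers of terms are infinitely far apart.

\subsection{Meshes with three middle terms}
In \cite[Section~3]{BP}, the triangle inequality is deduced from the fact that mesh maps commute with the morphisms in a component. This cannot hold outside narrow components, however the mesh maps are chosen.

\begin{proposition}\label{nogo}
Suppose that $E=E_1\oplus\dots\oplus E_e$ in \eqref{AR}, with the $E_i$ indecomposable and $e\geq3$. There is no morphism $\Psi\colon E_2\to\tau^{-1}E_2$ such that $\tau^{-1}u_2\circ v_1u_1=\Psi\circ u_2$.
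\end{proposition}

\begin{proof}
Suppose that there is one. Apply (b) to $(\tau^{-1}u_2\circ v_1,-\Psi,0,\dots,0)$. We obtain $h\colon\tau^{-1}X\to\tau^{-1}E_2$ with $(h-\tau^{-1}u_2)v_1=0$ and $hv_3=0$. So there are $h'\notin\rad^2$ and $i\in\{1,3\}$ with $h'v_i=0$.

Extend $v_i$ to a source map $E_i\to\tau^{-1}X\oplus E'$, and let $(p,p')$ be the corresponding sink map. By (b), we have $(h',0)=h''(p,p')$ for some $h''\colon\tau^{-1}E_i\to\tau^{-1}E_2$. As $h'\notin\rad^2$, the morphism $h''$ is invertible. Thus $E_i\cong E_2$ and $p'=0$, so $E'=0$. But $E_i\cong E_2$ gives two arrows $X\to E_i$, and hence two arrows $E_i\to\tau^{-1}X$. This contradicts $E'=0$.
\end{proof}

\subsection{Vanishing transition morphisms}
One might instead require transition morphisms to be non-zero whenever this is possible. The isometry theorem would then be false.

Let $Q$ have type $D_4$, so that $\mathbb S$ acts on objects as $\tau^{-2}$. Let $X$ be a vertex of valency three, with successors $E_1,E_2,E_3$. Knitting shows that the spaces
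\[ \Hom(X,\tau^{-1}E_j),\quad\Hom(E_j,\tau^{-1}X),\quad\Hom(X,\tau^{-2}X),\quad\Hom(E_j,\tau^{-2}E_j) \]
are one-dimensional, and that $\Hom(E_i,\tau^{-2}E_j)=0$ for $i\neq j$. The last two of the four spaces are spanned by $2$-transition morphisms.

For $j=1,2$, choose non-zero morphisms $f_j\colon X\to\tau^{-1}E_j$ and $g_j\colon E_j\to\tau^{-1}X$. By Serre duality, both $\tau^{-1}g_j\circ f_j$ and $\tau^{-1}f_j\circ g_j$ are non-zero. After rescaling $f_1$, the sum $\sum_j\tau^{-1}g_j\circ f_j$ is also non-zero. So $X$ and $E_1\oplus E_2$ are $1$-interleaved with all diagonal entries non-zero. Under the stricter definition, none of $X,E_1,E_2$ would be $1$-interleaved with zero. Yet any matching of the two barcodes leaves one of them out.

\end{document}
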